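# Synthesizing Reactive Systems from Dynamic Information-Flow Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reactive synthesis under information-flow policies that change at run time. Such a policy is a hyperproperty. In every step the environment selects who may pass information to whom, subject to an ω-regular constraint, and the outputs of a process may depend only on what could have reached it. We classify all such policies, for any number of processes: LTL synthesis is decidable if, and only if, *every coalition of processes can repeatedly reach consensus in a bounded number of rounds*. In that case, every realizable specification has a finite-state implementation with bounded messages. Otherwise, synthesis is undecidable already for safety specifications. Classifications of this kind were known for static architectures and for two processes. As an application, we solve games with recurring hierarchical information for arbitrary ω-regular winning conditions.

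## 1 Introduction

*Information-flow policies* restrict what the parts of a system may learn about each other. They are hyperproperties [9], since a leak shows only when several executions are compared, and many can be written in HyperLTL [8]. Finkbeiner, Hahn, Lukert, Stenger, and Tentrup [12] introduced the synthesis problem for this logic and asked where it becomes undecidable. Within universal HyperLTL, they identified the decidable *linear* fragment, in which every output depends on a fixed set of inputs and these sets form a chain.

Many policies are not fixed. Secrets are declassified, clearances change, and links fail and recover. Often a process does not even know which flows are currently possible. Publication of secrets and network partitions both occur among the examples of [12], where they are handled by a semi-decision procedure. For which dynamic policies is there a decision procedure?

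Consider, for example, three processes that the environment ranks anew in every round. Each process may learn everything known to those below it. Every single round is linear, and any two processes always know which of them is lower. We will see that synthesis is decidable if the ranking is announced, and undecidable if each process sees only who is below it.

In this paper, we answer the question for all ω-regular policies that govern such flows. Synthesis is decidable exactly when each set of processes can solve one particular task, repeated consensus with a deadline. The same condition describes when finite-state implementations suffice, and hence when a search for bounded implementations, as in [12], is complete. It is not enough to check the set of all processes, or all pairs, or all proper subsets.

For decidability, we use consensus to rank the processes again and again. These rankings are always out of date: while one is being agreed on, a low process may receive the entire history of a high one. The main idea is to combine rankings of different ages, using an older ranking for each higher level. This yields an exact hierarchy, which we compress one level at a time. For undecidability, we simulate a Turing machine in the gap between approximate and exact agreement.

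**Related Work.** Distributed synthesis is undecidable in general [16], and the decidable static architectures are those without information forks [13]. Bérard et al. [1] classify dynamic links between two processes that both know the state of the link.

The closest result is due to Bollig et al. [6]. They consider two processes and a lossy link that delivers at least one message per round. They prove that synthesis is decidable exactly when consensus is repeatedly solvable in bounded time. The connection between synthesis and consensus is theirs, as is the use of an agreed broadcaster to recover a delayed hierarchy. Their characterization relies on representing two-process executions as points of an interval. We treat any number of processes and arbitrary communication graphs, which calls for the condition on coalitions, a hierarchy with several levels, and a different undecidability proof.

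Berwanger, Doyen, and Soullard [2] solve full-information synthesis for one active process among passive observers. Berwanger, Mathew, and van den Bogaard [4] solve games with recurring hierarchical information when all players observe the winning condition. We remove that restriction. Our policies are a synchronous form of dynamic intransitive noninterference [11].

Our proofs borrow the relation between consensus and broadcasting [10, 15], the midpoint algorithm for approximate agreement [7], and the idea of shrinking knowledge structures by retractions [3, 5, 6].

## 2 Preliminaries

*Strategies.* Let $X$ be a finite set of environment moves and $O$ a finite set of outputs. A *strategy* is a function $f\colon X^*\to 2^O$. Its *trace* on $x_0x_1\cdots$ has the letter $(x_t,f(x_0\cdots x_{t-1}))$ at position $t$. We write $h[t]$ for the prefix of length $t$ of a word $h$, and "at time $t$" refers to this prefix. A strategy is *finite-state* if a finite Moore machine computes it.

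*HyperLTL.* We use LTL with the operators $\mathsf X,\mathsf U,\mathsf G$, and $\mathsf W$ (weak until). Variables with finite domains abbreviate groups of propositions. A HyperLTL formula is an LTL formula whose propositions are indexed by trace variables, preceded by quantifiers for these variables. It is evaluated on the set of traces of a strategy. For finite-state strategies, this evaluation is decidable [8].

*Automata and games.* We use two classical facts.

- The ω-regular languages include the LTL-definable ones, are effectively closed under Boolean operations and projection, and are effectively recognized by deterministic parity automata. Emptiness is decidable, and a nonempty ω-regular language contains a computable ultimately periodic word [14].
- In a parity game with finitely many priorities on a possibly infinite graph, a player who wins from a position has a positional winning strategy from that position [17].

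## 3 Synthesis under Flow Policies

In this section, we define the problem and state the classification. Table 1 compares it with earlier results.

**Table 1.** Decidability of LTL synthesis under flow policies.

| Processes | Policy | Decidable |
|---|---|---|
| any number | static chain | always [12] |
| two | public link | iff mutual silence is bounded [1] |
| two | lossy link | iff consensus can be reached [6] |
| any number | any ω-regular policy | iff every coalition can reach consensus (Theorem 1) |
| any number | oblivious | iff a finite graph test succeeds (Theorem 4) |
| any number | public events | iff mutual silence is bounded (Corollary 1) |

**Definition 1 (Flow Policy).** A *flow policy* $\mathcal P$ consists of

- a set $P=\{1,\dots,k\}$ of processes and a finite set $\Delta$ of *events*,
- for each $p\in P$ and $d\in\Delta$, a set $\mathit{in}_p(d)\subseteq P$ containing $p$, and a *signal* $\mathit{sig}_p(d)$, and
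- a nonempty ω-regular language $L\subseteq\Delta^\omega$.

When $d$ occurs, process $p$ observes its signal and may learn everything known to the processes in $\mathit{in}_p(d)$. With constant signals, this is the message adversary model of distributed computing. With $\mathit{sig}_p(d)=d$, the events are public. A finite word of events is *admissible* if it is a prefix of a word in $L$.

A *specification* consists of a finite set $I$ of inputs, sets $I_p\subseteq I$, pairwise disjoint finite output sets $O_p$ with union $O$, and an LTL formula $\varphi$ over events, inputs, and outputs. The sets $I_p$ may overlap and need not cover $I$. The moves are $X=\Delta\times 2^I$. A *history* is a word in $X^*$ whose events are admissible. The *view* of $p$ is defined by

$$\mathit{view}_p(\epsilon)=p,\qquad \mathit{view}_p(h\,(d,\iota))=\Big(p,\ \mathit{sig}_p(d),\ \big(\mathit{view}_q(h),\,\iota\cap I_q\big)_{q\in \mathit{in}_p(d)}\Big).\tag{1}$$

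**Definition 2 (Realizability).** A strategy $f$ is *compliant* if $f(h)\cap O_p$ is a function of $\mathit{view}_p(h)$ for every $p$. A specification is *realizable under* $\mathcal P$ if there is a compliant strategy all of whose traces with events in $L$ satisfy $\varphi$.

**Policies as Hyperproperties.** Compliance is a universal HyperLTL property. Given two traces $\pi,\pi'$, let $D$ be the set of processes whose current views differ. By (1), the next such set $D'\supseteq D$ is a function of $D$ and the two current moves. Let the propositional formula $\mathit{step}_{D,D'}$ describe this function, and let $\mathit{eq}_D$ say that the processes outside $D$ have equal outputs on $\pi$ and $\pi'$. By downward induction on $D$, define

$$\mathit{flow}_D=(\mathit{eq}_D\wedge\mathit{step}_{D,D})\ \mathsf W\ \Big(\mathit{eq}_D\wedge\bigvee_{D'\supsetneq D}(\mathit{step}_{D,D'}\wedge\mathsf X\,\mathit{flow}_{D'})\Big).$$

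Then $f$ is compliant iff $f\vDash\forall\pi\forall\pi'.\,\mathit{flow}_\emptyset$. The linear fragment of [12] corresponds to a single event with $\mathit{in}_p=\{1,\dots,p\}$ and $I_1\subseteq\dots\subseteq I_k$.

**Hearing.** For a word $h$ with events $d_0\cdots d_{n-1}$, let

$$H_p(h,n)=\{p\},\qquad H_p(h,t)=\bigcup_{q\in H_p(h,t+1)}\mathit{in}_q(d_t)\quad\text{for }t<n.$$

If $q\in H_p(h,t)$, we say that $p$ has *heard from $q$ since time $t$*. These sets depend only on the events and grow as $t$ decreases. For event words, we write $u\sim_p u'$ if they give $p$ the same view when $I=\emptyset$. Unfolding (1) gives three facts.

- **(V1)** $\mathit{view}_p(h)$ determines $H_p(h,t)$ and the views $\mathit{view}_q(h[t])$ for all $q\in H_p(h,t)$.
- **(V2)** Conversely, these views, together with $p$ and the moves from position $t$ on, determine $\mathit{view}_p(h)$.
- **(V3)** $\mathit{view}_p(h)=\mathit{view}_p(h')$ iff the event words are related by $\sim_p$ and, at each position $t$, the inputs agree on $I_q$ for all $q\in H_p(h,t)$.

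**Consensus.** A *coalition* is a nonempty set $J\subseteq P$. Give each $p\in J$ a private input $b_p$ and an output $o_p$. For $N\ge1$, let

$$\mathit{cons}_{J,N}=\mathsf G\Big(\bigwedge_{p,q\in J}(o_p\leftrightarrow o_q)\ \wedge\ \bigvee_{p\in J}(b_p\leftrightarrow\mathsf X^N o_p)\Big).$$

The members must always agree on a value that one of them proposed $N$ rounds earlier. Processes outside $J$ may relay information. We say that $J$ *can reach consensus* if $\mathit{cons}_{J,N}$ is realizable under $\mathcal P$ for some $N$.

**Theorem 1.** *For every flow policy $\mathcal P$, the following are equivalent.*

1. *Every coalition can reach consensus.*
2. *Realizability under $\mathcal P$ is decidable.*
3. *Realizability under $\mathcal P$ is decidable for safety specifications.*
4. *Every specification that is realizable under $\mathcal P$ is realized by a finite-state strategy.*

We prove the theorem in Sections 4 and 5. Both directions use the next lemma, a version for coalitions of the known relation between consensus and broadcasting [10, 15].

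A *$J$-component* is a connected component of the graph whose vertices are the admissible words of a given length and whose edges are the relations $\sim_p$ for $p\in J$. A member $q\in J$ is a *leader* of a $J$-component $C$ *since time $t$* if $q\in H_p(u,t)$ for all $u\in C$ and $p\in J$.

**Lemma 1.** *For every $J$ and $N$, the following are equivalent.*

*(a) $\mathit{cons}_{J,N}$ is realizable.*

*(b) For every $t\geq 0$ there is a decision rule, that is, a map $\mathit{dec}(u,b)\in\{0,1\}$ on admissible words $u$ of length $t+N$ and vectors $b\in\{0,1\}^J$ such that*

- *$\mathit{dec}(u,\bar0)=0$ and $\mathit{dec}(u,\bar1)=1$, and*
- *$\mathit{dec}(u,b)=\mathit{dec}(u',b')$ whenever there is $p\in J$ such that $u\sim_pu'$ and $b,b'$ agree on $J\cap H_p(u,t)$.*

*(c) For every $t\geq 0$, every $J$-component of length $t+N$ has a leader since time $t$.*

*Proof.* Assume (a). Supply the inputs $b$ at position $t$, set all other inputs to false, and let $\mathit{dec}(u,b)$ be the common output at time $t+N$. By (V3), this is a decision rule.

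Assume (b), and let $C$ be a component. For fixed $b$, the value $\mathit{dec}(u,b)$ is the same for all $u\in C$. Going from $\bar0$ to $\bar1$ one bit at a time, we find two vectors that differ only at some $q\in J$ and give different values. Hence $q\in H_p(u,t)$ for all $u\in C$ and $p\in J$.

Assume (c), and fix a leader for each component. At time $t+N$, the view of each member determines the component and the proposal of its leader at position $t$. All members output this proposal. Before time $N$, they output false. ∎

A leader since time $t+1$ is also a leader since time $t$, so (c) is preserved when $N$ increases. If every coalition can reach consensus, then one $N$ works for all of them.

## 4 Bounded Implementations

In this section, we prove the positive direction. It holds for every ω-regular condition $\varphi$.

**Theorem 2.** *There is an algorithm that, given an ω-regular specification and a flow policy under which every coalition can reach consensus, decides realizability. If the specification is realizable, it constructs finite-state processes that realize it with messages from a finite alphabet.*

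*Overview.* We first arrange the histories in $k$ nested partitions, so that each class is responsible for a bounded number of views. Starting from an arbitrary realizing strategy, we then merge classes, from the finest partition to the coarsest. The result uses a computably bounded number of local states at any time. The existence of such an implementation is an ω-regular emptiness problem.

*Rankings.* Fix $N$ such that Lemma 1(c) holds for all coalitions. For every $J$ and every $J$-component of length $t+N$, fix a leader since time $t$. We call time $mN$ *epoch $m$* and write $v_p^m(h)=\mathit{view}_p(h[mN])$.

Let $m\ge1$, and let $h$ be a history of length at least $mN$. For $\ell=1,\dots,k$, let $J_\ell=P\setminus\{i_1,\dots,i_{\ell-1}\}$, and let $i_\ell$ be the leader of the $J_\ell$-component containing the event word of $h[mN]$. We say that $i_\ell$ has *rank $\ell$* at epoch $m$. The *record* of the first $\ell$ ranks is

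$$R_\ell^m(h)=\big(v_{i_1}^{m-1}(h),\dots,v_{i_\ell}^{m-1}(h)\big).$$

Since views contain the name of their process, the record identifies $i_1,\dots,i_\ell$.

**Lemma 2.** *Let $m\ge1$.*

*(a) Suppose $q$ has rank at least $\ell$ at epoch $m$ of $h$. Then, at epoch $m$, process $q$ has heard from $i_1,\dots,i_\ell$ since epoch $m-1$. Moreover, $R^m_\ell(h')=R^m_\ell(h)$ for every history $h'$ with $v^m_q(h')=v^m_q(h)$.*

*(b) $R_\ell^{m+1}(h)$ determines $R_\ell^m(h)$.*

*Proof.* (a) Process $q$ belongs to $J_1,\dots,J_\ell$, so it has heard from their leaders. The event words of $h[mN]$ and $h'[mN]$ are related by $\sim_q$. By induction on $j\le\ell$, they have the same $J_j$, lie in the same $J_j$-component, and so have the same $i_j$. By (V1), the views of these leaders at epoch $m-1$ agree.

(b) The record $R_\ell^{m+1}(h)$ contains the views of $\ell$ distinct processes at epoch $m$. One of them has rank at least $\ell$ at epoch $m$, and (a) applies to it. ∎

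*The staggered hierarchy.* For a history $h$ of length $mN$ with $m\ge k$, and for $0\le\ell\le k$, define

$$\kappa_\ell(h)=\big(m,\ R_1^m(h),\ R_2^{m-1}(h),\ \dots,\ R_\ell^{m-\ell+1}(h)\big).$$

For $m<k$, let $\kappa_\ell(h)=m$. The *current views* of $h$ are $v^m_1(h),\dots,v^m_k(h)$. The *level* of such a view $v$ is the largest $\ell\le k$ for which $\kappa_\ell$ is constant on all histories that have $v$ as a current view. Let $c=k^2|X|^{kN}$.

**Lemma 3.** *The following hold for histories that end at an epoch.*

*(a) $\kappa_\ell(h)$ determines $\kappa_j(h)$ for $j\le\ell$, and $\kappa_\ell(hz)$ determines $\kappa_\ell(h)$ for $z\in X^N$.*

*(b) The tuple of current views of $h$ determines $\kappa_k(h)$.*

*(c) The histories with a given value of $\kappa_\ell$ have, altogether, at most $c$ current views of level at most $\ell$.*

*Proof.* Part (a) follows from the definition and Lemma 2(b). For (b), the current views determine the views of all processes at all earlier epochs. By Lemma 2(a), applied to the process of rank $k$, they determine all records.

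For (c), there are at most $c$ views in total at an epoch $m<k$. So let $m\ge k$, let $h$ have the given value of $\kappa_\ell$, and let $v=v^m_p(h)$ have level at most $\ell$. Write $H_j=H_p(h,(m-j)N)$. Let $a$ be the least $j\in\{1,\dots,k-1\}$ such that all members of $H_j$ have rank at most $j$ at epoch $m-j$. If there is no such $j$, let $a=k$. In both cases,

$$|H_a|\le a.\tag{2}$$

For every $j<a$, the set $H_j$ contains a process of rank at least $j+1$ at epoch $m-j$. This is trivial for $j=0$ and follows from the choice of $a$ otherwise. By (V1) and Lemma 2(a), all histories with current view $v$ therefore agree on $R^{m-j}_{j+1}$. Hence they agree on $\kappa_a$. The level of $v$ is thus at least $a$, and so $a\le\ell$.

Now take $j=a-1$. Some member of $H_{a-1}$ has rank at least $a$ at epoch $m-a+1$. By Lemma 2(a), the set $H_a$ contains the $a$ processes ranked first at that epoch. By (2), it contains no others. The views of the members of $H_a$ at epoch $m-a$ are therefore exactly the entries of $R_a^{m-a+1}(h)$, which is part of $\kappa_\ell(h)$.

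By (V2), the view $v$ is determined by $\kappa_\ell(h)$, the numbers $p$ and $a$, and the last $aN$ moves. This leaves at most $c$ possibilities. ∎

*Protocols.* A protocol compresses the knowledge of each process into a local state at every epoch. Between epochs, the processes exchange everything they know.

Formally, a *protocol* has pairwise disjoint finite sets $V_0=P,V_1,V_2,\dots$ of *local states*, and process $p$ starts in state $p$. For $\bar v\in V_m^P$ and $z\in X^{\le N}$, define the *relative view* $\mathit{view}_p(\bar v,z)$ by recursion (1), starting from $\mathit{view}_p(\bar v,\epsilon)=(p,v_p)$. For each $m$, the protocol has two tables:

- $\mathit{out}_m$ maps $\mathit{view}_p(\bar v,z)$ with $|z|<N$ to the output of $p$, and
- $\mathit{up}_m$ maps $\mathit{view}_p(\bar v,z)$ with $|z|=N$ to the next local state of $p$, in $V_{m+1}$.

The *width* of the protocol is $\sup_m|V_m|$.

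By induction on $m$, the relative view of a process is a function of its true view. Every protocol thus generates a compliant strategy. Conversely, every compliant strategy is generated by a protocol whose local states are the true views. A protocol is *correct* if its strategy realizes the specification.

Let $\mathcal A$ be a deterministic parity automaton, with priorities on its state set $Q$, that reads traces in blocks of $N$ letters. It accepts if $\varphi$ holds or the events are not in $L$. We let its state also record whether the events read so far are admissible.

A *configuration* $e=(\bar v,\sigma)$ consists of the local states and the state of $\mathcal A$ reached after some history that ends at an epoch. For $z\in X^N$, the configuration determines whether $z$ continues the history admissibly and, if so, the successor configuration $e\cdot z$. A *path* is an infinite sequence of successive configurations, starting with the initial one. A protocol is correct iff all its paths satisfy the parity condition.

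**Definition 3.** A protocol is *$(\ell,s)$-layered* if its configurations have labels $\kappa_0,\dots,\kappa_\ell$, and its local states have levels, such that the following hold for all $j\le\ell$. A *$j$-class* is the set of all configurations with a given label $\kappa_j$.

- **(L1)** $\kappa_0(e)$ is the epoch of $e$. The label $\kappa_j(e)$ determines $\kappa_i(e)$ for $i\le j$, and $\kappa_j(e\cdot z)$ determines $\kappa_j(e)$.
- **(L2)** A local state of level at least $j$ occurs in at most one $j$-class.
- **(L3)** At most $c$ local states of level at most $j$ occur in each $j$-class.
- **(L4)** Each $\ell$-class has at most $s$ configurations.

By Lemma 3 and the definition of levels, a protocol whose local states are the true views is $(k,|Q|c^k)$-layered.

*Merging.* The next lemma removes one level of the hierarchy. Merging classes infinitely often could postpone a liveness obligation forever, so we let a parity game choose the representatives.

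**Lemma 4.** *Let $\ell\ge1$. If there is a correct $(\ell,s)$-layered protocol, then there is a correct $(\ell-1,s')$-layered protocol, where $s'$ is computable from $s$, $c$, $k$, and $\mathcal A$.*

*Proof.* In this proof, "class" means $\ell$-class. By (L1), all predecessors of the configurations in a class lie in a single class, its *parent*. The classes therefore form a tree. Number the configurations of each class consecutively, starting from $1$.

Label each class $K$ other than the root with the set $\alpha(K)$ of triples $(i,j,\gamma)$ such that configuration $j$ of $K$ has priority $\gamma$ and is a successor of configuration $i$ of the parent. By (L4), these labels come from a finite alphabet that depends only on $s$ and $\mathcal A$.

A *thread* of a word $\alpha_1\alpha_2\cdots$ over this alphabet is a sequence of triples $(i_0,i_1,\gamma_1)\in\alpha_1$, $(i_1,i_2,\gamma_2)\in\alpha_2$, and so on. The words in which every thread satisfies the parity condition form an ω-regular language. Let $\mathcal B$ be a deterministic parity automaton for it, with priorities on states. Since the protocol is correct, $\mathcal B$ accepts the labels along every branch of the tree. Let $\beta(K)$ be the state of $\mathcal B$ after reading the labels from the root down to $K$.

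Call a local state *private* if its level is at least $\ell$, and *shared* otherwise. Two classes $K,K'$ have the same *type* if

- they lie in the same $(\ell-1)$-class, have the same size, and satisfy $\beta(K)=\beta(K')$, and
- some bijection between their private states maps configuration $i$ of $K$ to configuration $i$ of $K'$ for every $i$, with shared states and states of $\mathcal A$ left unchanged.

By (L3), at most $c$ shared states occur in an $(\ell-1)$-class. Each class has at most $ks$ private states. The number of types within one $(\ell-1)$-class is thus at most

$$n=|\mathcal B|\cdot s\cdot\big(|Q|(c+ks)^k\big)^s.$$

Consider the following parity game. At a type, Player 0 chooses a class of that type. At a class, Player 1 chooses the type of one of its children. A class $K$ and its type both have the priority of $\beta(K)$. Player 0 wins from the type of the root by always choosing a child of the previous class, because the play then follows a branch of the tree. Hence she has a positional winning strategy. Let $K^*$ be its choice at the type of $K$. At types where the strategy is undefined, fix an arbitrary choice. The root is the only class of its type.

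Define a map $\rho$ on local states as follows. On the private states of a class $K$, it is the bijection onto those of $K^*$. Everywhere else, it is the identity. This is well defined by (L2). Applied coordinatewise, $\rho$ sends configuration $i$ of $K$ to configuration $i$ of $K^*$.

The new protocol keeps the tables $\mathit{out}_m$ and replaces $\mathit{up}_m$ by $\rho\circ\mathit{up}_m$. By induction, each of its configurations is an old configuration in a class of the form $K^*$, and the new successor of $e$ under $z$ is $\rho(e\cdot z)$.

To show correctness, take a new path with $e_{m+1}=\rho(e_m\cdot z_m)$. Let $K_m$ be the class of $e_m$, and let $K'_{m+1}$ be the class of $e_m\cdot z_m$. Then $K'_{m+1}$ is a child of $K_m$, and $K_{m+1}=(K'_{m+1})^*$. So $K_0,K_1,\dots$ are the classes of a play that follows the positional strategy, and $\beta(K_0)\beta(K_1)\cdots$ satisfies the parity condition of $\mathcal B$.

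Since $\beta(K_{m+1})=\beta(K'_{m+1})$, this sequence is the run of $\mathcal B$ on $\alpha(K'_1)\alpha(K'_2)\cdots$. That word is therefore accepted. The numbers and priorities of $e_0,e_1,\dots$ form one of its threads, so the path satisfies the parity condition of $\mathcal A$.

Finally, keep the levels and the labels $\kappa_0,\dots,\kappa_{\ell-1}$. The map $\rho$ preserves these labels, so (L1) still holds. Conditions (L2) and (L3) pass to subsets of the configurations. At most one class of each type remains, so (L4) holds with $s'=sn$. ∎

*Synthesis.* It remains to search for a protocol of bounded width.

**Lemma 5.** *Given any policy, a specification, and numbers $N$ and $W\ge k$, one can decide whether there is a correct protocol with epoch length $N$ and width at most $W$. If so, one can construct finite-state processes that realize the specification with a finite message alphabet.*

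*Proof.* Pad each $V_m$ and identify it with $\{1,\dots,W\}$. A protocol is then an infinite word over the finite alphabet of pairs of tables. A deterministic parity automaton can read this word together with a sequence of blocks from $X^N$, maintain the $k$ local states, and run $\mathcal A$ on the resulting trace. Quantifying universally over the blocks shows that the correct protocols form an effectively ω-regular language.

If this language is nonempty, it contains an ultimately periodic word. To execute that protocol, a process stores its position in the word and its relative view, and sends its relative view and current input. All of these range over finite sets. ∎

*Proof of Theorem 2.* Suppose first that $N$ is known. If the specification is realizable, then $k$ applications of Lemma 4 give a correct $(0,s_0)$-layered protocol, where $s_0$ is computable. It has at most $s_0$ configurations per epoch. Delete the local states that occur in no configuration, and redirect the table entries that lead to them. These entries are never used on a history. The width is now at most $W=ks_0$, and Lemma 5 decides realizability.

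The number $W$ can be computed from the policy, the specification, and $N$, whether or not $N$ is a valid deadline. To find a valid one, try $N=1,2,\dots$ and apply the test above to all formulas $\mathit{cons}_{J,N}$. If all tests succeed, the protocols found show that $N$ is valid. If $N$ is valid, all tests succeed by the first part of the proof. ∎

Each application of Lemma 4 increases the bound by an elementary function. For a fixed policy, the running time is thus bounded by a tower of exponentials of height $O(k)$ in the size of the specification.

## 5 Undecidability

We now turn to the policies that violate the condition.

**Theorem 3.** *If some coalition cannot reach consensus under $\mathcal P$, then the non-halting problem reduces to the realizability of safety specifications under $\mathcal P$.*

*Encoding computations.* Let $M$ be a deterministic Turing machine. The standard simulation by a cellular automaton gives an alphabet $A$ with distinct letters $\square,\triangleright,\bot$ and a rule $\delta\colon A^3\to A$ with $\delta(\square,\square,\square)=\square$. Started on a single $\triangleright$ among blanks $\square$, the automaton eventually produces $\bot$ iff $M$ halts on the empty tape.

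For a parameter $g\ge1$, we combine one step of the automaton with a shift to the right:

$$\Gamma(y)_i=\delta(y_{i-g-2},\,y_{i-g-1},\,y_{i-g}),\qquad\text{where }y_i=\square\text{ for }i<0.$$

The map $\Gamma$ acts on infinite words and on finite words of a fixed length, and it commutes with taking prefixes. Let

$$w_0=\square^g\triangleright\square^\omega,\qquad w_{j+1}=\Gamma(w_j),\qquad w_\infty=\square^\omega.$$

Then $w_j$ is blank at all positions below $g(j+1)$, and some $w_j$ contains $\bot$ iff $M$ halts.

In both specifications below, each participating process $p$ reads a common input $\mathit{start}$ and a private input $b_p$, and outputs letters of $A$. The other processes have no inputs or outputs. The formula has the form $\neg\mathit{start}\ \mathsf W\ (\mathit{start}\wedge\chi)$. We write $t$ for the first position at which $\mathit{start}$ holds, and $y_p$ for the output word of $p$ from position $t$ on. Conditions such as $y_p=w_0$, $y_p=y_q$, and $y_q=\Gamma(y_p)$ only compare letters at bounded distance, so they are LTL safety properties.

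We say that $\mathcal P$ has *bounded silence* if there is a $g\geq 1$ such that, for all $t$, all admissible $u$ of length $t+g$, and all $p,q\in P$,

$$p\in H_q(u,t)\quad\text{or}\quad q\in H_p(u,t).\tag{3}$$

*Unbounded silence.* This case follows the argument of Pnueli and Rosner [16].

**Lemma 6.** *The conclusion of Theorem 3 holds if $\mathcal P$ does not have bounded silence.*

*Proof.* Some pair $p,q$ violates (3) on arbitrarily long windows. Use the encoding with parameter $1$. For $r\in\{p,q\}$, let $j_r$ be the least $j$ such that $b_r$ holds at position $t+j$, or $\infty$ if there is none. The formula $\chi$ forbids the output $\bot$ and requires

- $y_p=w_0$ if $j_p=0$,
- $y_p=y_q$ if $j_p=j_q<\infty$, and
- $y_q=\Gamma(y_p)$ if $j_q=j_p+1<\infty$.

The premises are expressible with $\mathsf U$, and every violation is visible on a finite prefix.

If $M$ does not halt, let each $r$ output $w_{j_r}$. This is possible because $r$ learns $j_r$ at time $t+j_r+1$, and the word is blank before then.

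If $M$ halts, choose $T<n$ such that $\bot$ occurs among the first $n+1$ letters of $w_T$. Fix an admissible word of length $t+n$ on which neither process has heard from the other since time $t$. Let $\mathit{start}$ hold only at position $t$, and $b_r$ only at position $t+j_r$. By (V3), under a compliant strategy the first $n+1$ letters of $y_r$ depend only on $j_r$. Call this prefix $y_r^{j_r}$.

If the strategy realized the formula, then $y_p^0$ would be a prefix of $w_0$, and $y_p^{j+1}=y_q^{j+1}=\Gamma(y_p^j)$ would hold for $j<T$. So $y_p^T$ would contain $\bot$, a contradiction. ∎

*Bounded silence.* Here the processes can agree approximately. We give a task that approximate agreement solves if $M$ runs forever, and that requires exact agreement if $M$ halts.

**Lemma 7.** *The conclusion of Theorem 3 holds if $\mathcal P$ has bounded silence and some coalition $J$ cannot reach consensus.*

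*Proof.* Take $g$ from (3). The members of $J$ participate, and $\chi$ is the following safety property.

1. No $y_p$ contains $\bot$.
2. For all $p,q\in J$, we have $y_p=y_q$, $y_p=\Gamma(y_q)$, or $y_q=\Gamma(y_p)$.
3. If all $b_p$ are true at position $t$, then all $y_p$ equal $w_0$. If all are false, then all $y_p$ equal $w_\infty$.

Assume that $M$ does not halt. The members run the midpoint algorithm of [7] in phases of $g$ rounds, starting at time $t$. Let $r_p^0\in\{0,1\}$ be the value of $b_p$ at position $t$. At time $t+g(j+1)$, process $p$ knows the values $r^j_q$ of all $q\in J$ it has heard from since time $t+gj$. It sets $r_p^{j+1}$ to the midpoint of their minimum and maximum.

Suppose that all values $r^j_q$ lie in an interval $[a,a']$. Then so do all new values. By (3), any two members use a common value $x$, so their new values both lie in $[(a+x)/2,(a'+x)/2]$. By induction, $|r^j_p-r^j_q|\le2^{-j}$ for all $p,q\in J$.

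Let $j_p$ be the least $j$ with $r_p^{j+1}\ge2^{-j}$, or $\infty$ if there is none. Process $p$ outputs $w_{j_p}$. It can do so because it knows at time $t+g(j+1)$ whether $j_p=j$, and $w_j$ is blank before then.

If $j_p=j$ is finite, then every value $r_q^{j+1}$ is at least $2^{-j-1}$. The same then holds for every $r_q^{j+2}$, so $j_q\le j+1$. Thus the indices are either all infinite, or all finite and within distance one of each other. This gives condition 2. If all proposals are true, all indices are $0$, and if all are false, all indices are $\infty$. This gives condition 3. Condition 1 holds because $M$ does not halt.

Now assume that $M$ halts and that a compliant strategy realizes the formula. Choose $N\geq 1$ such that $\bot$ occurs among the first $N+1$ letters of some $w_T$. Call a word $y\in A^{N+1}$ *doomed* if $\Gamma^i(y)$ contains $\bot$ for some $i\ge0$. The prefix of $w_0$ is doomed, and the blank word is not. A word $y$ without $\bot$ is doomed iff $\Gamma(y)$ is doomed.

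Take any $t$, any admissible $u$ of length $t+N$, and any $b\in\{0,1\}^J$. Supply $\mathit{start}$ and $b$ at position $t$, and set all other inputs to false. By conditions 1 and 2, the prefixes of length $N+1$ of the words $y_p$ are either all doomed or all not doomed. Let $\mathit{dec}(u,b)$ be $1$ in the first case and $0$ in the second.

The view of any one member at time $t+N$ determines its output prefix, and hence this value. By (V3) and condition 3, $\mathit{dec}$ is a decision rule. Since $N$ does not depend on $t$, Lemma 1 shows that $J$ can reach consensus, a contradiction. ∎

Lemmas 6 and 7 prove Theorem 3.

*Proof of Theorem 1.* By Theorem 2, statement 1 implies statements 2 and 4, and statement 2 clearly implies statement 3. If statement 1 fails, Theorem 3 shows that the realizable safety specifications are not recursively enumerable, so statement 3 fails. Statement 4 fails as well. Otherwise, we could semi-decide realizability by enumerating the finite-state strategies and checking each for compliance and correctness. ∎

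## 6 Applications

*Oblivious policies.* A policy is *oblivious* if $L=\Delta^\omega$. For these policies, we decide the condition of Theorem 1 by adapting the analysis of Coulouma, Godard, and Peters [10] to coalitions.

For $H\subseteq P$, let $\mathit{in}_H(d)=\bigcup_{q\in H}\mathit{in}_q(d)$. Write $d\approx_Hd'$ if $\mathit{in}_q$ and $\mathit{sig}_q$ agree on $d$ and $d'$ for all $q\in H$. For a family $\mathcal H$ of subsets of $P$, let $\approx_{\mathcal H}$ be the equivalence generated by the relations $\approx_H$ with $H\in\mathcal H$. Define a finite graph on such families. For each class $B$ of $\approx_{\mathcal H}$, it has an edge

$$\mathcal H\ \longrightarrow\ \{\mathit{in}_H(d)\mid H\in\mathcal H,\ d\in B\}.$$

**Theorem 4.** *Realizability under an oblivious policy is undecidable iff, for some coalition $J$, a cycle of families $\mathcal H$ with $J\cap\bigcap\mathcal H=\emptyset$ is reachable from $\{\{p\}\mid p\in J\}$.*

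*Proof.* For a $J$-component $C$, let $\mathcal H(C)=\{H_p(u,0)\mid u\in C,\ p\in J\}$. By (1), we have $du\sim_pd'u'$ iff $u\sim_pu'$ and $d\approx_{H_p(u,0)}d'$. The components of length $n+1$ are therefore the sets $BC$, where $C$ is a component of length $n$ and $B$ is a class of $\approx_{\mathcal H(C)}$. Moreover, $\mathcal H(BC)$ is the successor of $\mathcal H(C)$ given by $B$.

A component of length $t+N$ thus has the form $B_1\cdots B_tC$ with $C$ of length $N$. It has a leader since time $t$ iff $J$ meets $\bigcap\mathcal H(C)$. By Lemma 1, $\mathit{cons}_{J,N}$ is realizable iff every path of length $N$ from $\{\{p\}\mid p\in J\}$ ends in a family whose intersection meets $J$. Intersections only grow along edges. So this fails for all $N$ exactly when the stated cycle exists, and Theorem 1 applies. ∎

*Example 1.* Consider the hidden rankings from the introduction. The events are the six orders of $\{1,2,3\}$, each process hears itself and those before it, and signals are constant. Every pair can reach consensus in one round, led by its lower member. For all three processes, the chain

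$$123\approx_{\{1\}}132\approx_{\{2\}}312\approx_{\{3\}}321\approx_{\{1\}}231\approx_{\{2\}}213$$

connects all events. A family that contains all singletons therefore has a single successor, which again contains all singletons. By Theorem 4, synthesis is undecidable.

*Example 2.* For every $k\ge3$, the condition can fail for $P$ alone. Take the oblivious policy with events $1,\dots,k(k+1)+2$. The signal of $p$ confuses $i$ with $i+1$ when $i\equiv p\pmod k$, and distinguishes all other pairs. Everybody hears everybody, except that $p$ hears only itself in the event $d_p=(k+1)p+2$.

For $J\ne P$, the last events of a $J$-component lie among $k$ consecutive numbers, so they include at most one $d_p$. If they include $d_p$ with $p\in J$, then $p$ is a leader for the last round. Otherwise, every member is. For $J=P$, all events are connected and the singletons persist as in Example 1.

Conversely, $P$ may reach consensus while a smaller coalition cannot. This happens when process 1 broadcasts to two processes that never hear from each other.

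*Public events.* The next corollary extends the two-process result of [1] to any number of processes. It shows that Example 1 becomes decidable when the rankings are announced.

**Corollary 1.** *If $\mathit{sig}_p(d)=d$ for all $p$ and $d$, then realizability is decidable iff the policy has bounded silence.*

*Proof.* Necessity is Lemma 6. For sufficiency, note that every component is a single word. Suppose that all members of a set $S\subsetneq J$ have heard from $q\in J$ during the last $jg$ rounds, and let $p\in J\setminus S$. In the preceding $g$ rounds, one of $p$ and $q$ is heard by the other. All members of $S\cup\{p\}$ have heard from that process during the last $(j+1)g$ rounds. Starting from $j=0$ and $S=\{q\}$, we obtain a leader for the last $kg$ rounds. ∎

*Recurring hierarchical information.* We use the games of [4]. There is a finite graph with an initial position. In each round, the players choose actions, and the environment chooses one of the successor positions allowed by these actions, of which there is at least one. Player $p$ observes $\mathit{obs}_p(v)$ at position $v$ and acts on the basis of her observation sequence. The players share an ω-regular winning condition.

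For a finite play $\tau$, let $[\tau]_p$ be the set of finite plays that give $p$ the same observation sequence. Call $\tau$ *hierarchical* if the sets $[\tau]_p$ are totally ordered by inclusion. The game has *recurring hierarchical information* if every infinite play has infinitely many hierarchical prefixes. In [4], such games are solved for winning conditions that all players can observe.

**Theorem 5.** *For games with recurring hierarchical information and arbitrary ω-regular winning conditions, it is decidable whether the players have a joint winning strategy. If they do, a finite-state one can be constructed.*

*Proof.* For a finite play $\tau$, let $S(\tau)=\{(q,p)\mid[\tau]_p\subseteq[\tau]_q\}$. A finite automaton can compute $S(\tau)$, since a failed inclusion is witnessed by a second play of the same length.

We define a policy in which the step from $\tau$ to $\tau v$ is the event $(v,S(\tau))$, with

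$$\mathit{sig}_p(v,S)=\mathit{obs}_p(v),\qquad \mathit{in}_p(v,S)=\{q\mid(q,p)\in S\}.$$

The language $L$ consists of the correctly annotated plays.

With $I=\emptyset$, views carry the same information as observation sequences. A view clearly contains the observations. For the converse, use induction on the length and suppose that $\tau'\in[\tau]_p$. If $(q,p)\in S(\tau)$, then $\tau'\in[\tau]_q$. So $(q,p)\in S(\tau')$, and $q$ has the same view on both plays. By symmetry, $p$ receives the same views after $\tau$ and after $\tau'$. Its next view is thus determined by its next observation.

Compliant strategies therefore correspond to joint strategies in the game. The specification says that a play is winning whenever all its steps are allowed by the actions that were output.

It remains to show that every coalition $J$ can reach consensus. Take a deterministic automaton that tracks the position and $S(\tau)$, and let $g$ exceed its number of states. Among any $g$ consecutive prefixes of a play, one is hierarchical. Otherwise, repeating a loop would give a play with only finitely many hierarchical prefixes.

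Each member starts with its proposal as its value. In the round following $\tau$, member $p$ considers those $q\in J$ that it hears, and selects the least one whose set $[\tau]_q$ is maximal among theirs. It adopts the value of this $q$. It can make this choice because it receives their views. When $\tau$ is hierarchical, all members select the same process, and their values agree from then on. After $g$ rounds, they hold one common proposal. Running an instance from every position realizes $\mathit{cons}_{J,g}$.

Theorem 2 now decides the game. The resulting actions are finite-state functions of the play, and the action of $p$ is constant on each set $[\tau]_p$. The subset construction turns them into Moore machines over the observations. ∎

*Existential quantifiers.* The other maximal decidable fragment of [12], $\exists^*\forall^1$, can be combined with every decidable policy.

**Corollary 2.** *Suppose that every coalition can reach consensus. Then it is decidable whether some compliant strategy satisfies a given formula $\exists\pi_1\cdots\exists\pi_n\forall\pi.\,\psi$, where the quantifiers range over traces with events in $L$.*

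*Proof.* Following [12], add a process $0$ that outputs the witness traces. It has no inputs and a constant signal, hears only itself, and is heard by everybody. It leads every coalition that contains it, and it gives the other processes no new information. So every coalition can still reach consensus.

The new specification requires $\psi$ and requires the events of each witness to lie in $L$. It also requires that, if the current trace has the same moves as a witness, then it has the same outputs. This condition is ω-regular. Since the outputs of process $0$ are the same on all traces, it is realizable iff the original formula is. Theorem 2 applies. ∎

## 7 Conclusion

We have classified the ω-regular flow policies, for any number of processes, by the decidability of synthesis. If every coalition can reach consensus, then all ω-regular specifications can be decided, and finite memory and bounded messages suffice. If one coalition cannot, then even safety specifications are undecidable.

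Two questions remain open. First, the condition is decidable for oblivious policies and, by the proof of Theorem 2, semi-decidable in general. We do not know whether it is decidable for all ω-regular policies. Second, our lower bound lets the specification give inputs and outputs to any process. If some processes are required to be passive, the condition remains sufficient, but it is no longer necessary [2].
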